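\documentclass[aps,pra,groupedaddress]{revtex4-1}
\usepackage{amssymb,amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\NEC}{\overline{T_{\mu\nu}V^\mu V^\nu}}
\newcommand{\EQref}[1]{Eq.~\eqref{#1}}
\newcommand{\secref}[1]{Sec.~\ref{#1}}

\begin{document}

\title{Closed Worldlines and Pointwise Violation of Energy Conditions\\
in Arbitrary Casimir Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all components of the vacuum energy-momentum tensor of a massless
scalar field through the contact points of closed worldlines with the
background. The representation contains no derivatives. With its aid we prove
that, for minimal coupling in $d\geq3$ space dimensions, the null energy
condition is violated at every vacuum point of every nontrivial static
configuration of Dirichlet walls and repulsive potentials. The energy density is
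strictly negative at every such point for all $d\geq2$. Both results come with
explicit bounds and require neither symmetry nor smoothness of the walls. For a
large class of Dirichlet geometries we also construct a Monte Carlo estimator of
the full tensor and prove that it has no systematic error, finite variance and
finite mean cost.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

In the worldline formalism, the fluctuations of a quantum field are represented
by an ensemble of random paths \cite{Feynman,Schubert}. The ensemble does not
depend on the background, which makes the formalism well suited to Casimir
problems without symmetry. It has been applied to interaction energies of
Dirichlet bodies \cite{GLM,GK} and to fields coupled to dielectric media
\cite{MBS}.

Local observables are harder to obtain. Sch\"afer, Huet and Gies \cite{SHG}
derived a worldline representation of the energy-momentum tensor (EMT) and
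evaluated $T_{00}$ and $T_{zz}$ for one plate and for two parallel plates. Their
formulas involve open worldlines and second derivatives of a nonsmooth
intersection condition. These derivatives are treated formally and partly replaced
by difference quotients. Together with the discretization of the paths, this gives
systematic errors of up to $2.5\,\%$. Mackrory, Zheng and Steck \cite{MZS} later
replaced difference quotients with respect to the base point by a reweighting of
the paths, which still uses discretized paths and an approximate partial average.
Fosco and Guntsche \cite{FG} have recently treated the wedge analytically. For
two-dimensional conformal theories, stress tensors have also been constructed
from random loops \cite{Doyon,Camia}.

A main reason for studying the EMT is to test the energy conditions of general
relativity. The null energy condition (NEC) demands $T_{\mu\nu}V^\mu V^\nu\geq0$
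for all null vectors $V$. For the minimally coupled scalar, its failure has been
established one geometry at a time. Examples are planar walls
\cite{GOwall,SHG}, the exterior of a sphere or a circle \cite{SPO}, and the axis
of a plate with a hole, where the null energy along the axis turns positive near
the hole \cite{GOhole}. There are also results for general shapes. The
renormalized EMT has been constructed rigorously \cite{FS}, and the averaged NEC
holds along complete geodesics that keep a finite distance from the walls
\cite{FOP}. They do not determine the sign of the EMT at a given point, and we
know of no earlier result that does so for arbitrary shapes.

Here we show that the violation found for plates is universal. In three space
dimensions we prove
\begin{align}\label{eq:intro}
T_{00}(\vec x)\leq-\frac54\,\cE(\vec x)<0,\qquad\quad
\NEC(\vec x)\leq-\frac16\,\cE(\vec x)<0 .
\end{align}
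The bar is the average over all null vectors $V=(1,\vec n)$. The quantity
$\cE(\vec x)$, given in \EQref{eq:E}, is a propertime integral of the probability
that a closed worldline through $\vec x$ is absorbed by the background. The walls
may form any closed set, and any locally bounded nonnegative potential may be
added. The proof rests on a representation of the whole EMT by closed worldlines
without derivatives. We also give an algorithm for the full tensor that is free of
all the systematic errors mentioned above. Its properties are derived
analytically; we report no simulations.

The paper proceeds as follows. Section~\ref{sec:form} develops the
closed-worldline representation. In \secref{sec:arb} we derive \EQref{eq:intro}
and its counterparts in other dimensions, and compare them with solvable
geometries. Section~\ref{sec:num} describes the algorithm and analyzes its errors.
We end with a summary and the questions that remain open. Two technical estimates
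are proved in the appendices.

\section{Closed-worldline formalism for the energy-momentum tensor\label{sec:form}}

We consider a real, massless, minimally coupled scalar field $\Phi$ in $d\geq2$
space dimensions, with metric signature $(+,-,\dots,-)$, and put $D=d+1$. The
background is static. It consists of a closed set $K\subset\mathbb R^d$, on which
$\Phi$ obeys Dirichlet conditions, and a locally bounded potential
$\sigma(\vec y)\geq0$. Either may be absent. The field is in the ground state
defined by the Dirichlet realization of $-\vec\nabla^2+\sigma$ on the complement
of $K$.

We call $\vec x$ a \textit{vacuum point} if it has a positive distance $a$ from
$K\cup\operatorname{supp}\sigma$. At such a point the EMT is renormalized by
subtracting its free-space value. We place $\vec x$ at the origin. Points of
Euclidean spacetime are written $Y=(Y_0,\vec y\,)$, and $K$ and $\sigma$ are
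extended trivially in the direction $Y_0$.

\subsection{Worldline representation of the Green's function}

The free Euclidean propagator is $G(Y)=|Y|^{2-D}/[(D-2)\Omega_D]$, where
$\Omega_D$ is the area of the unit sphere in $\mathbb R^D$. Let $G_\sigma$ be the
propagator in the background. The Feynman--Kac formula \cite{Simon} gives
\begin{align}\label{eq:R}
R(X,X'):=G(X-X')-G_\sigma(X,X')
=\int_0^\infty\frac{\dd T}{(4\pi T)^{D/2}}\,e^{-|X-X'|^2/4T}\,
\big\langle1-w\big\rangle_{X,X'} .
\end{align}
The average runs over Brownian bridges $W$ from $X$ to $X'$ of propertime $T$. The
survival probability $w$ equals $\exp[-\int_0^T\dd s\,\sigma(W_s)]$ if the bridge
avoids $K$, and zero otherwise.

Equivalently, let a free worldline start at $X$ and be absorbed at rate $\sigma$
and upon reaching $K$. If $\zeta$ is the propertime of absorption, the strong
Markov property yields
\begin{align}\label{eq:hit}
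R(X,X')=\Ex_X\big[G(W_\zeta-X')\big],
\end{align}
where paths that are never absorbed contribute zero. Thus $R$, which is symmetric,
is harmonic in each argument and locally bounded for $|X|,|X'|<a$. We define
\begin{align}
M_{\mu\nu}:=\partial_\mu\partial'_\nu R(X,X')\big|_{X=X'=0},\qquad
M_{\rm s}:=\sum_{i=1}^dM_{ii}.
\end{align}
The subscript s will always denote the spatial trace.

The subtracted two-point function is $-R$, and it is even in $X_0-X_0'$.
Continuing to real time gives $\langle(\partial_t\Phi)^2\rangle=M_{00}$ and
$\langle\partial_i\Phi\,\partial_j\Phi\rangle=-M_{ij}$. The canonical EMT is
therefore
\begin{align}\label{eq:EMT}
T_{00}=\tfrac12(M_{00}-M_{\rm s}),\qquad T_{0i}=0,\qquad
T_{ij}=-M_{ij}+\tfrac12\delta_{ij}(M_{00}+M_{\rm s}).
\end{align}
For $V=(1,\vec n)$ with $|\vec n|=1$ it follows that
\begin{align}\label{eq:NEC}
T_{\mu\nu}V^\mu V^\nu=M_{00}-M_{ij}n_in_j,\qquad \NEC=M_{00}-\frac1d M_{\rm s}.
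\end{align}

The average in \EQref{eq:R} does not depend on $X_0$ and $X_0'$. Time derivatives
act only on the Gaussian, so that
\begin{align}\label{eq:E}
M_{00}=\cE(\vec x):=\int_0^\infty\frac{\dd T}{2T\,(4\pi T)^{D/2}}\,
\big\langle1-w\big\rangle_{0,0}.
\end{align}
This is the term called $T_{00}|_I$ in \cite{SHG}. It cannot decrease when $K$ or
$\sigma$ is enlarged. We call the background \textit{nontrivial} if closed
worldlines are absorbed with positive probability, that is, if $\cE>0$. It
suffices that $K$ contains a piece of a hypersurface, or that $\sigma>0$ on a set
of positive volume. For a trivial background $R(0,0)=0$. The minimum principle
then makes $R$, and with it the EMT, vanish near the origin.

\subsection{Dirichlet walls as limits of soft walls\label{sec:soft}}

We call a background \textit{soft} if $K$ is empty and $\sigma$ is bounded with
compact support in $\mathbb R^d$. Every background is a limit of soft ones. For
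$\varepsilon<a/2$, let $U_\varepsilon$ be the open set of all $\vec y$ with
$\operatorname{dist}(\vec y,K)<\varepsilon$ and $|\vec y|<1/\varepsilon$, and put
\begin{align}
\sigma_{\varepsilon,\lambda}=\sigma\,\mathbf 1_{|\vec y|<1/\varepsilon}
+\lambda\,\mathbf 1_{U_\varepsilon}.
\end{align}
A continuous path that enters $U_\varepsilon$ spends a positive time there. A path
of finite propertime that avoids $K$ has a positive distance from it. Hence the
survival probability for $\sigma_{\varepsilon,\lambda}$ tends to $w$ for every
path, if first $\lambda\to\infty$ and then $\varepsilon\to0$.

Throughout these limits, the absorption probability is bounded by the indicator of
the event that the path reaches $|\vec y|\geq a/2$. By \EQref{eq:hit}, the
integral of this indicator in \EQref{eq:R} is bounded uniformly for
$|X|,|X'|\leq r:=a/4$. So $R$ converges boundedly in this region. Poisson's formula
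in each argument gives
\begin{align}
M_{\mu\nu}=\frac{D^2}{r^2}\int\frac{\dd n}{\Omega_D}\int\frac{\dd n'}{\Omega_D}\;
n_\mu n'_\nu\,R(rn,rn'),
\end{align}
with integrals over the unit sphere, and thus $M_{\mu\nu}$ converges as well. A
non-strict linear inequality for $M_{\mu\nu}$ that holds for all soft backgrounds
therefore holds for all backgrounds.

\subsection{Compact expressions in terms of contact points\label{sec:contact}}

Let the background be soft. The resolvent identity reads
\begin{align}\label{eq:res}
R=G_\sigma\sigma G=G\,(\sigma-\sigma G_\sigma\sigma)\,G .
\end{align}
We introduce the inverted coordinate $\eta$, for which
\begin{align}\label{eq:eta}
\eta:=\frac{Y}{|Y|^2},\qquad
\frac{\partial}{\partial X_\mu}G(Y-X)\Big|_{X=0}=(d-1)\,\eta_\mu\,G(Y),
\end{align}
and the two nonnegative densities
\begin{align}
\kappa(Y):=G_\sigma(0,Y)\,\sigma(Y)\,G(Y),\qquad
J(Y,Y'):=G(Y)\,\sigma(Y)\,G_\sigma(Y,Y')\,\sigma(Y')\,G(Y').
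\end{align}
The kernel $J$ is symmetric. The first form of \EQref{eq:res}, evaluated at
$(Y,0)$ and multiplied by $\sigma(Y)G(Y)$, gives
\begin{align}\label{eq:balance}
\sigma(Y)\,G(Y)^2=\kappa(Y)+\int\dd Y'\,J(Y,Y').
\end{align}
The left-hand side is integrable because $2(D-2)>1$, and $|\eta|\leq1/a$ on its
support. All moments of $\eta$ that appear below are thus finite.

The second form of \EQref{eq:res} shows that $M_{\mu\nu}/(d-1)^2$ equals
$\int\sigma G^2\eta_\mu\eta_\nu-\iint J\,\eta_\mu\eta'_\nu$. We insert
\EQref{eq:balance} and symmetrize in $Y$ and $Y'$. The result is
\begin{align}\label{eq:SQ}
\frac{M_{\mu\nu}}{(d-1)^2}=S_{\mu\nu}+Q_{\mu\nu},\qquad
S_{\mu\nu}:=\int\kappa\,\eta_\mu\eta_\nu,\qquad
Q_{\mu\nu}:=\frac12\iint J\,(\eta-\eta')_\mu(\eta-\eta')_\nu .
\end{align}
Both matrices are positive semidefinite. This step is an instance of the
Beurling--Deny decomposition of a Dirichlet form into a killing part and a jump
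part \cite{FOT}.

Equation \eqref{eq:SQ} has a simple worldline meaning. Take a closed worldline
through the origin, and mark contact points on it at the Poisson rate $\sigma$. Let
$\eta^{(1)},\dots,\eta^{(n)}$ be their inverted positions in the order of
propertime, and set $\eta^{(0)}=\eta^{(n+1)}=0$. If the loop is cut at selected
contacts, the propertimes of the pieces are integrated independently. A piece gives
$G_\sigma$ if it must be free of contacts, and $G$ if it is unconstrained.
Consequently $\kappa$ is the density of the first contact and also of the last
one, while $J$ is the density of pairs of consecutive contacts. We arrive at
\begin{align}\label{eq:loop}
M_{\mu\nu}=\frac{(d-1)^2}{2}\int_0^\infty\frac{\dd T}{(4\pi T)^{D/2}}
\left\langle\sum_{j=0}^{n}\big(\eta^{(j+1)}-\eta^{(j)}\big)_\mu
\big(\eta^{(j+1)}-\eta^{(j)}\big)_\nu\right\rangle_{0,0},
\end{align}
where the average includes the marks. With \EQref{eq:EMT}, this represents every
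component of the EMT by closed worldlines, and nothing is left to differentiate.
Dirichlet walls are covered through the limit of \secref{sec:soft}.

\section{The energy-momentum tensor for walls of arbitrary shape\label{sec:arb}}

By Eqs.~\eqref{eq:EMT} and \eqref{eq:NEC}, the energy density is negative if
$M_{\rm s}>M_{00}$, and the NEC fails if $M_{\rm s}>d\,M_{00}$. We bound
$M_{\rm s}$ in two steps. An identity determines $S_{\rm s}$, and an inequality
controls $Q_{\rm s}$. In both steps the background is soft.

\subsection{An identity from time-translation invariance}

Since $R$ depends on the times only through $X_0-X_0'$, we have
$M_{00}=-(\partial_0')^2R(0,X')|_{X'=0}$. We evaluate this with the first form of
\EQref{eq:res} and with
$-\partial_0^2G=(d-1)\,(|\vec\eta\,|^2-d\,\eta_0^2)\,G$, which gives
$M_{00}=(d-1)(S_{\rm s}-d\,S_{00})$. Eliminating $S_{\rm s}$ from \EQref{eq:SQ}, we
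obtain
\begin{align}\label{eq:identity}
M_{\rm s}=(d-1)\,M_{00}+(d-1)^2\,\big(d\,S_{00}+Q_{\rm s}\big).
\end{align}

\subsection{A bound on the steps between contacts}

It remains to exclude that the steps between consecutive contacts point mostly in
the direction $\eta_0$. Between two contacts the worldline diffuses isotropically,
and superharmonic functions allow us to use this fact without knowing the
geometry.

Choose a set $I$ of spatial directions and write
$z=\sum_{i\in I}(\eta_i-\eta_i')^2$. Suppose that $b(\eta,\eta')\geq0$ is
superharmonic in $\eta'\in\mathbb R^D$, and that there are constants $\beta$ and
$\gamma$ with
\begin{subequations}\label{eq:b}
\begin{align}
b(\eta,\eta)&=\beta\,\eta_0^2,\label{eq:b1}\\
b(\eta,\eta')+b(\eta',\eta)+z&\geq
\beta\,(\eta_0^2+\eta_0'^2)+\gamma\,(\eta_0-\eta_0')^2.\label{eq:b2}
\end{align}
\end{subequations}
Fix $Y\neq0$. The function $f(Y')=G(Y')\,b(\eta,Y'/|Y'|^2)$ is a multiple of the
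Kelvin transform of $b(\eta,\cdot)$. It is therefore nonnegative and superharmonic
away from the origin \cite{Doob}. A free worldline started at $Y$ almost surely
misses the origin, so $f(W_s)$ is a nonnegative supermartingale. Its point of
absorption has the density $G_\sigma(Y,Y')\sigma(Y')$, and optional stopping gives
\begin{align}
\int\dd Y'\,G_\sigma(Y,Y')\,\sigma(Y')\,f(Y')\leq f(Y).
\end{align}
We multiply by $\sigma(Y)G(Y)$, integrate over $Y$, and use
Eqs.~\eqref{eq:balance} and \eqref{eq:b1}:
\begin{align}
\iint J\,\big[b(\eta,\eta')-\beta\,\eta_0^2\big]\leq\beta\,S_{00}.
\end{align}
After symmetrization, \EQref{eq:b2} bounds the left-hand side from below by
$\frac12\iint J\,[\gamma(\eta_0-\eta_0')^2-z]$. Hence
\begin{align}\label{eq:Qbound}
\sum_{i\in I}Q_{ii}\geq\gamma\,Q_{00}-\beta\,S_{00}.
\end{align}

Suitable functions $b$ are potentials of a point charge placed on the other side of
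the plane $\eta_0'=0$. We take
\begin{subequations}\label{eq:charges}
\begin{align}
|I|=3:&&b(\eta,\eta')&=\frac{27}{2}\,\frac{\eta_0^4}{z+(\eta_0'+2\eta_0)^2},
&\beta&=\tfrac32,&\gamma&=\tfrac32,\label{eq:charge3}\\
|I|=2:&&b(\eta,\eta')&=\frac{2\,|\eta_0|^3}{\sqrt{z+(\eta_0'+\eta_0)^2}},
&\beta&=1,&\gamma&=\tfrac12,\label{eq:charge2}
\end{align}
\end{subequations}
with $b=0$ for $\eta_0=0$. As functions of $\eta'$, these are Newtonian potentials
in four and in three of the coordinates, respectively, and they are constant in the
others. They are thus superharmonic in $\mathbb R^D$. Equation \eqref{eq:b1} is
immediate, and \EQref{eq:b2} is verified in App.~\ref{app:ineq}.

\subsection{Violation of the energy conditions}

Let $d\geq3$. We use \EQref{eq:charge3} and average \EQref{eq:Qbound} over all sets
$I$ of three directions. The left-hand side becomes $3Q_{\rm s}/d$, so that
$Q_{\rm s}\geq\frac d2(Q_{00}-S_{00})$. Therefore
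\begin{align}
d\,S_{00}+Q_{\rm s}\geq\frac d2\,(S_{00}+Q_{00})=\frac d2\,\frac{M_{00}}{(d-1)^2}.
\end{align}
For $d=2$, \EQref{eq:charge2} gives
$2S_{00}+Q_{\rm s}\geq S_{00}+\frac12Q_{00}\geq\frac12M_{00}$. Inserting these
bounds into \EQref{eq:identity}, we find
\begin{align}\label{eq:main}
M_{\rm s}\geq\Big(\frac{3d}{2}-1\Big)\,\cE\quad\text{for }d\geq3,\qquad\quad
M_{\rm s}\geq\frac32\,\cE\quad\text{for }d=2 .
\end{align}
By \secref{sec:soft}, these inequalities extend from soft backgrounds to all
backgrounds. Equations \eqref{eq:EMT} and \eqref{eq:NEC} now give our main result.

\textit{For every closed set $K$ of Dirichlet walls, every locally bounded
potential $\sigma\geq0$ and every vacuum point,}
\begin{subequations}\label{eq:result}
\begin{align}
T_{00}&\leq-\frac{3d-4}{4}\,\cE,\qquad \NEC\leq-\frac{d-2}{2d}\,\cE
&&\text{for }d\geq3,\\
T_{00}&\leq-\frac14\,\cE&&\text{for }d=2 .
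\end{align}
\end{subequations}
\textit{In a nontrivial background the energy density is thus strictly negative at
every vacuum point, and for $d\geq3$ the NEC is violated there.}

The case $d=3$ is \EQref{eq:intro}. Since $\cE$ is monotone in the background, any
solvable part of a geometry yields an explicit bound for the whole. Suppose that
$d=3$ and that $K$ contains a plane at distance $h$ from $\vec x$. The image method
gives $\cE=1/(32\pi^2h^4)$ for the plane alone. Whatever other bodies are present,
we obtain
\begin{align}\label{eq:convex}
T_{00}\leq-\frac{5}{128\pi^2h^4},\qquad\quad \NEC\leq-\frac{1}{192\pi^2h^4}.
\end{align}
This covers the sphere-plate and cylinder-plate configurations. It also holds
inside every convex cavity, with $h$ the distance to the wall, because the
complement of the cavity contains a plane at that distance.

\subsection{Comparison with analytic results}

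To first order in a weak potential $Q_{\mu\nu}$ vanishes, and \EQref{eq:identity}
gives $M_{\rm s}=(2d-1)\cE$. In $d=3$, a single plate also has $M_{\rm s}=5\cE$,
that is, $T_{00}=-2\cE$. For parallel plates at distance $L$, the expressions in
\cite{SHG} give $T_{00}=-2\cE-\pi^2/(480L^4)$. All of these agree with
\EQref{eq:result}.

The NEC need not fail in every direction. Consider the center of a circular hole in
the plate $z=0$, again for $d=3$. All absorption points lie in the plane of the
plate, so \EQref{eq:hit} is even in the normal component of $X'$, and $M_{zz}=0$.
The null energy along the axis equals $+\cE$, which is the sign found in
\cite{GOhole}. Rotational symmetry and \EQref{eq:main} then give
$M_{xx}=M_{yy}\geq\frac74\cE$. Every null vector tangent to the plate has
$T_{\mu\nu}V^\mu V^\nu\leq-\frac34\cE$. In general the violating directions vary
from point to point, or lead into a wall. This is why \EQref{eq:result} is
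compatible with the averaged NEC of \cite{FOP}.

\subsection{Nonminimal coupling}

A curvature coupling $\xi$ adds
$-\xi(\partial_\mu\partial_\nu-g_{\mu\nu}\partial^2)\langle\Phi^2\rangle$ to the
EMT. Since $R$ is harmonic in each argument,
$\vec\nabla^2\langle\Phi^2\rangle=-2(\cE+M_{\rm s})$. For $d=3$ and $\xi\leq1/4$,
\EQref{eq:main} gives
\begin{subequations}
\begin{align}
T_{00}\big|_\xi&=\tfrac12(\cE-M_{\rm s})+2\xi\,(\cE+M_{\rm s})
\leq-\big(\tfrac54-9\xi\big)\,\cE,\label{eq:xi}\\
\NEC\big|_\xi&=\cE-\tfrac13M_{\rm s}+\tfrac23\xi\,(\cE+M_{\rm s})
\leq-\big(\tfrac16-3\xi\big)\,\cE .
\end{align}
\end{subequations}
The NEC is thus violated everywhere for all $\xi<1/18$, and the energy density is
negative everywhere for all $\xi<5/36\approx0.139$.

The second range is not far from optimal. Take a half-plane, and a point in its
continuation at distance $r$ from the edge. The known energy density of a wedge
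\cite{RS,FG}, with opening angle $2\pi$, reduces there to
\begin{align}
T_{00}\big|_\xi=\frac{1}{\pi^2r^4}
\left[\frac1{1536}+\frac{17}{128}\Big(\xi-\frac16\Big)\right].
\end{align}
This is positive for $\xi>11/68\approx0.162$, and in particular for conformal
coupling. Comparison with \EQref{eq:xi} gives $\cE=3/(256\pi^2r^4)$ and
$M_{\rm s}=14/(256\pi^2r^4)$. For $d=3$, the best constant in \EQref{eq:main}
therefore lies between $7/2$ and $14/3$.

\section{Worldline numerics without systematic errors\label{sec:num}}

We now turn from the sign of the EMT to its value, for Dirichlet walls and
$\sigma=0$. The number of contacts in \EQref{eq:loop} diverges in the Dirichlet
limit, so it is better to start from \EQref{eq:hit}, which involves only the first
contact. We combine three known tools: Muller's walk on spheres \cite{Muller}, the
gradient weight supplied by Poisson's formula (see, e.g., \cite{SC}), and the
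random truncation of a telescoping sum \cite{McLeish,RG}. What has to be shown is
that they yield the EMT exactly, with finite variance and at finite mean cost.

Let $\delta(Y)=\operatorname{dist}(\vec y,K)$. In this section we assume that the
walls are not too thin. There shall be constants $p>0$ and $\ell$ such that a free
worldline starting at any $Y$ with $0<\delta(Y)\leq\ell$ reaches $K$ with
probability at least $p$ before it has moved a spatial distance $2\delta(Y)$. We
require that either
\begin{enumerate}
\item[(i)] $\ell=\infty$, or
\item[(ii)] $d\geq3$, $\ell<\infty$, and $K$ lies in a ball of radius $\ell$.
\end{enumerate}
By scaling, such a $p$ exists if every ball of radius $r\leq\ell$ centered on $K$
contains a $(d-1)$-dimensional disk in $K$ whose radius is a fixed fraction of $r$.
Case (i) includes plates, wedges, convex cavities, a plate with a hole, and a solid
sphere above a plate. Case (ii) includes finitely many compact Lipschitz bodies.

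\subsection{Construction of the estimator}

Define the bounded Lipschitz vector field
\begin{align}
v(Y):=\frac{Y}{\Omega_D\,\max(|Y|,a)^D}.
\end{align}
On the walls $|Y|\geq a$, so that $v$ coincides there with the derivative in
\EQref{eq:eta}. Equation \eqref{eq:hit} gives
$\partial_\nu'R(X,0)=\Ex_X[v_\nu(W_\zeta)]$. We stop the worldline on the sphere
$|Y|=a$ and differentiate the Poisson kernel at $X=0$. This yields
\begin{align}\label{eq:first}
M_{\mu\nu}=\frac Da\;\Ex_0\big[n_\mu\,v_\nu(W_\zeta)\big],
\end{align}
where $an$ is the point at which the worldline first reaches the sphere.

Fix any integer $k_0\geq1$ and put $q_k=\min(1,k_0^2/k^2)$. One sample is produced
as follows:
\begin{enumerate}
\item draw an integer $N\geq1$ with $\mathbb P(N\geq k)=q_k$,
\item starting from $Y^{(0)}=0$, make $N$ steps
$Y^{(k+1)}=Y^{(k)}+\delta(Y^{(k)})\,n^{(k)}$, where the unit vectors
$n^{(k)}\in\mathbb R^D$ are uniformly distributed and independent of each other
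and of $N$, and
\item return
\begin{align}\label{eq:estimator}
\widehat M_{\mu\nu}=\frac Da\;n^{(0)}_\mu\sum_{k=1}^N\frac{\Delta_\nu^{(k)}}{q_k},
\qquad \Delta^{(k)}:=v(Y^{(k)})-v(Y^{(k-1)}).
\end{align}
\end{enumerate}
Equation \eqref{eq:EMT} converts this into a sample of the full EMT. The geometry
enters only through the distance function.

\subsection{Errors and cost}

The mean number of steps is $\sum_kq_k\leq2k_0$. For the untruncated walk,
App.~\ref{app:walk} shows that
\begin{align}\label{eq:decay}
\Ex\,|\Delta^{(k)}|^2\leq C\,\theta^k,\qquad\theta<1 .
\end{align}
Because $N$ is independent of the walk, the triangle inequality gives
\begin{align}\label{eq:variance}
\Big(\Ex\,\widehat M_{\mu\nu}^2\Big)^{1/2}
\leq\frac Da\sum_{k\geq1}\Big(\frac{\Ex\,|\Delta^{(k)}|^2}{q_k}\Big)^{1/2}
\leq\frac{D\sqrt C}{a}\sum_{k\geq1}k\,\theta^{k/2}<\infty .
\end{align}

To compute the mean, we realize $Y^{(k)}$ as the position of a continuous worldline
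at the propertime $s_k\leq\zeta$ at which it leaves the $k$th ball. If the $s_k$
have a finite limit, the step lengths $\delta(Y^{(k)})$ tend to zero. The limit
point then lies on $K$ and equals $W_\zeta$. If $s_k\to\infty$, the worldline is
never absorbed. It then escapes to infinity, since $D\geq3$, and
$v(Y^{(k)})\to0$. In either case $v(Y^{(k)})$ converges boundedly to the variable
in \EQref{eq:first}. By \EQref{eq:variance} we may average \EQref{eq:estimator}
term by term. The sum telescopes, and $v(0)=0$, so that
\begin{align}
\Ex\,\widehat M_{\mu\nu}
=\frac Da\lim_{k\to\infty}\Ex\big[n^{(0)}_\mu v_\nu(Y^{(k)})\big]=M_{\mu\nu}.
\end{align}

The estimator is thus unbiased for every $k_0$. This parameter affects only the
variance and the cost. A root-mean-square error $\epsilon$ in all components
requires on average $O(\epsilon^{-2})$ evaluations of $\delta$. For comparison, the
extremum of a Brownian path sampled at $n_{ppl}$ equally spaced times is off by a
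term of order $n_{ppl}^{-1/2}$ \cite{AGP}. Without extrapolation, the polygonal
worldlines of \cite{SHG} then need of order $\epsilon^{-4}$ points even for the
derivative-free term $\cE$ of a single plate.

\section{Conclusions}

The vacuum EMT of a massless scalar field is determined by the steps between the
inverted contact points of closed worldlines, \EQref{eq:loop}. Unlike the earlier
worldline formulas, this representation is a sum of squares, and so it can be used
to prove inequalities. Combined with time-translation invariance and one
superharmonic comparison function, it extends the NEC violation known for plates
and spheres to all static Dirichlet geometries and repulsive potentials in
$d\geq3$. The violation occurs at every vacuum point and survives the average over
null directions. The energy density is negative at every vacuum point for $d\geq2$.

For walls that satisfy the thickness condition of \secref{sec:num}, the full tensor
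can be sampled with purely statistical errors at the standard Monte Carlo rate. The
constants in this statement depend on the geometry, and the practical performance
of the algorithm remains to be measured.

Our argument does not settle the NEC for $d=2$. There it would suffice to replace
the constant $3/2$ in \EQref{eq:main} by one larger than $2$, whereas weak
potentials and a single plate give the ratio $3$. We also do not know the optimal
constants for $d\geq3$. Finally, the proof uses the positivity of $\kappa$ and $J$,
and it makes no statement about Neumann walls or the electromagnetic field.

\appendix

\section{Verification of the comparison inequalities\label{app:ineq}}

We prove \EQref{eq:b2} for the functions \eqref{eq:charges}. The inequality is
trivial if $\eta_0=\eta_0'=0$. It is symmetric, homogeneous of degree two, and
unchanged if both $\eta_0$ and $\eta_0'$ change sign. We may therefore set
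$\eta_0=1$ and $\eta_0'=t\in[-1,1]$.

For \EQref{eq:charge3} the claim is
\begin{align}\label{eq:claim3}
F(z):=\frac{27}{2}\left[\frac{1}{z+(2+t)^2}+\frac{t^4}{z+(1+2t)^2}\right]+z
\ \geq\ 3\,(1-t+t^2)\qquad\text{for all }z\geq0 .
\end{align}

First let $t\geq0$. The function $F$ is convex, and
\begin{align}
F'(0)=1-\frac{27}{2}\left[\frac1{(2+t)^4}+\frac{t^4}{(1+2t)^4}\right].
\end{align}
The first term in the bracket decreases with $t$ and the second increases. The
bracket is thus at most $\frac1{16}+\frac1{256}$ for $t\leq\frac12$, and at most
$\frac{16}{625}+\frac1{81}$ for $t\geq\frac12$. Both numbers are below
$\frac2{27}$, so $F(z)\geq F(0)$. The claim follows from
\begin{align}
F(0)-3\,(1-t+t^2)
=\frac32\;\frac{(1-t^3)^2+4t\,(1-t^2)^2+2t^2(1-t)^2}{(2+t)^2\,(1+2t)^2}\geq0 .
\end{align}

Now let $t=-u$ with $0<u\leq1$. We apply $x^2/q\geq2mx-m^2q$ to the two fractions
in \EQref{eq:claim3}, with $(x,m)=(1,2/9)$ and $(x,m)=(u^2,\sqrt2/9)$. The terms
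proportional to $z$ cancel, because $\frac{27}2\cdot\frac{4+2}{81}=1$. We are left
with
\begin{align}
F(z)\geq6-\tfrac23(2-u)^2+3\sqrt2\,u^2-\tfrac13(1-2u)^2
=3\,(1+u+u^2)+u\,\big[1-(5-3\sqrt2)\,u\big].
\end{align}
Since $5-3\sqrt2<1$, the last term is positive. This proves \EQref{eq:claim3}.

For \EQref{eq:charge2} we put $q=z+(1+t)^2$. The claim becomes
\begin{align}\label{eq:claim2}
\frac{2\,(1+|t|^3)}{\sqrt q}+q-3\,(1+t^2)\geq-\frac12\,(1-t)^2 .
\end{align}
For $t\geq0$, the left-hand side vanishes at $q=(1+t)^2$. It increases for larger
$q$, because $q^{3/2}\geq1+t^3$ there. For $t=-u<0$, the inequality of arithmetic
and geometric means bounds it from below by $3(1+u^3)^{2/3}-3-3u^2$. By concavity,
$(1+u^3)^{2/3}\geq1+u^3/2$ for $0\leq u\leq1$. Equation \eqref{eq:claim2} then
follows from
\begin{align}
3u^3-6u^2+(1+u)^2=3u\,(1-u)^2+1-u+u^2>0 .
\end{align}

\section{Geometric convergence of the walk\label{app:walk}}

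We prove \EQref{eq:decay} by constructing a superharmonic barrier. Related
barriers were used by Ancona \cite{Ancona}, and Binder and Braverman analyzed the
walk on spheres under thickness conditions by potential theory \cite{BB}. Below,
$C$ denotes constants that depend on $d$, $K$ and $\vec x$, but not on $k$. In case
(ii) we choose units with $\ell=1$ and call the center of the enclosing ball
$\vec c$.

Choose $0<\alpha<1$ with $3^\alpha(1-p)<1$ and define
\begin{align}
U_1(Y):=\Ex_Y\Big[\sup_{s\leq\zeta}\,\min\big(\delta(W_s),\ell\big)^\alpha\Big].
\end{align}
To triple its distance from $K$, a worldline must move by at least twice that
distance. By the thickness condition and the strong Markov property, it reaches the
distance $3^j\delta(Y)\leq\ell$ before absorption with probability at most
$(1-p)^j$. Summing over $j$ gives
\begin{align}\label{eq:barrier}
\min(\delta,\ell)^\alpha\leq U_1\leq C\min(\delta,\ell)^\alpha .
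\end{align}
The strong Markov property also shows that $U_1(Y^{(k)})$ is a supermartingale. In
case (i) we put $U=U_1$. In case (ii) we put
$U=\min(U_1,|\vec y-\vec c\,|^{2-d})$. The second entry is superharmonic, so
$U(Y^{(k)})$ is a supermartingale in both cases.

For $Y^{(k)}$ off the walls, let $Z=U(Y^{(k+1)})/U(Y^{(k)})$. We claim that
$Z\leq2/3$ with conditional probability at least $p'$, for some fixed $p'>0$. In
case (i), and in case (ii) for $|\vec y-\vec c\,|<3$, the function $U$ is comparable
to $\delta^\alpha$. A step in a small cone around the direction of the nearest wall
point reduces $\delta$ by a factor as small as we please. By \EQref{eq:barrier}, a
cone of fixed opening suffices. In case (ii) with $|\vec y-\vec c\,|\geq3$ we have
$\delta\geq\frac23|\vec y-\vec c\,|\geq2$, so that $U_1=1$ and
$U=|\vec y-\vec c\,|^{2-d}$. A step whose direction has an outward component of at
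least $3/4$ increases $|\vec y-\vec c\,|$ by a factor of at least $3/2$. This
proves the claim.

Since $\sqrt Z=\frac12(1+Z)-\frac12(1-\sqrt Z)^2$ and $\Ex[Z\,|\,Y^{(k)}]\leq1$, we
obtain
\begin{align}\label{eq:contraction}
\Ex\sqrt{U(Y^{(k)})}\leq\theta^k\sqrt{U(0)},\qquad
\theta:=1-\frac{p'}{2}\Big(1-\sqrt{2/3}\Big)^2<1 .
\end{align}

Finally, $v$ is Lipschitz and satisfies $|v(Y)|^2\leq C\min(1,|Y|^{2-D})$, where
the right-hand side is superharmonic. Hence
\begin{align}
\Ex\big[\,|\Delta^{(k+1)}|^2\,\big|\,Y^{(k)}\big]
\leq C\min\big(\delta(Y^{(k)})^2,\,1,\,|Y^{(k)}|^{2-D}\big)
\leq C\sqrt{U(Y^{(k)})}.
\end{align}
The last step uses \EQref{eq:barrier}. In case (ii) it also uses
$|\vec y-\vec c\,|\leq|Y|+|\vec c\,|$. Together with \EQref{eq:contraction}, this
gives \EQref{eq:decay}.

\end{document}
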